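\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Hecke Operators of Negative Determinant]
{Hecke Operators of Negative Determinant for Maass Waveforms with Eta Multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Str\"omberg's multiplicativity relations for the
Fourier coefficients of Maass waveforms of integer weight and eta multiplier.
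Suitably written, the Fourier series of such a waveform is automorphic on the
lower half-plane as well as the upper. Matrices of negative determinant can
then be used in Hecke's construction, and the relations for positive and
negative indices become one identity. No composition law for Hecke operators
is needed. Two numerical examples illustrate further relations given by the
same argument.
\end{abstract}
\maketitle

\section{Introduction}

The multiplicative behaviour of the Fourier coefficients of modular forms is
explained by the operators of Hecke \cite{Hecke}. For general multiplier
systems such operators were constructed by Wohlfahrt \cite{Wohlfahrt} and
studied further by van Lint \cite{vanLint}. Str\"omberg \cite{S} applied them
to Maass waveforms of integer weight on the modular group, with multiplier $v$
a power of the eta multiplier (cf.\ also \cite[Thm.~4.7]{S2}). He found one
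family of relations among the coefficients of positive index, and another
expressing a product of two coefficients of negative index through those of
positive index.

The proof in \cite{S} uses Hecke operators which preserve $v$, Hecke operators
which exchange $v$ and $\overline v$, and a differential operator $\Theta$
going back to Maass \cite{Maass}. It determines the adjoints of all of these,
their commutation rules, the square of $\Theta$ and, by induction over prime
powers, the composition laws of the Hecke operators. One could instead rescale
the variable and pass to a congruence subgroup, as is often done for the eta
multiplier (e.g.\ in \cite{AA}). One would then quote the corresponding facts
about Hecke operators with character and about the normalized form of $\Theta$
used by Duke, Friedlander and Iwaniec \cite{DFI}.

Here we shorten the argument itself by letting the variable range over both
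half-planes. There is then a single multiplier and a single family of
operators, each a finite sum of substitutions. One identity for the inner
product shows both that they are normal and that they commute, and the
relations follow by comparing two Fourier coefficients. We use no result of
\cite{S} and no prior Hecke theory. The classical facts that we do use are
stated in the next section.

Several ingredients are borrowed. Letting $GL(2,\mathbb R)$ act on two
half-planes is customary in the adelic theory. Lemma~\ref{lem:ext} recasts the
operator of Maass, with the normalizing constant of \cite{DFI}, as an
extension of the waveform. (The plain extension $f(\overline z)$, which
reverses the weight, is used in \cite{MR}.) Extending a representation of the
modular group by reduction modulo its level is the method of Bruinier and
Stein \cite{BS}. Lemma~\ref{lem:normal} combines the double coset proof of
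self-adjointness, cf.\ \cite[\S1.4]{Bump}, with Gelfand's trick.

\section{Notation and Basic Facts}

Fix a real number $R$ and a positive integer $k$ not divisible by $12$, and put
\[
D=\frac{k}{(12,k)},\qquad N=\frac{12}{(12,k)},\qquad
\chi_k(d)=i^{k(d-1)},\qquad e(x)=e^{2\pi ix}.
\]
Thus $k/12=D/N$ in lowest terms and $N\in\{2,3,4,6,12\}$. In particular
\begin{equation}\label{eq:sq}
d^2\equiv1 \pmod N\qquad\text{whenever }(d,N)=1 .
\end{equation}
Let $\Gamma=SL(2,\Z)$, let $\HH$ be the upper half-plane, and let
$X=\mathbb C\smallsetminus\mathbb R$. A matrix $A=\mat abcd\in GL(2,\mathbb R)$
acts on $X$ by $Az=\frac{az+b}{cz+d}$ and preserves the measure
$d\mu=y^{-2}dx\,dy$, where $z=x+iy$. The factor $j_A(z)=(cz+d)/|cz+d|$
satisfies $j_{AB}(z)=j_A(Bz)j_B(z)$.

The multiplier $v=v_\eta^{2k}$ is the character of $\Gamma$ defined by
$\eta(Az)^{2k}=v(A)(cz+d)^k\eta(z)^{2k}$. By the transformation formula for
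Dedekind's $\eta$ \cite[p.~51]{Knopp},
\begin{equation}\label{eq:eta}
v(A)=e\Bigl(\frac DN\bigl[(a+d)c-bd(c^2-1)+3\epsilon\bigr]\Bigr),\qquad
\epsilon=\begin{cases}-c,&c\text{ odd},\\ d-1-cd,&c\text{ even}.\end{cases}
\end{equation}
The right side makes sense for every integer matrix and depends only on $A$
modulo $N$. Indeed, for even $N$ the parity of $c$ is determined modulo $N$,
and for $N=3$ the term $3\epsilon$ drops out. Since $\Gamma$ maps onto
$SL(2,\Z/N\Z)$, formula \eqref{eq:eta} defines a character of that group, and
hence a multiplicative function $v$ on the semigroup
\[
\Sigma=\{A\in M_2(\Z):\ \det A\equiv1 \bmod N\}.
\]
The determinants occurring here are non-zero, and \emph{may be negative}. For
triangular matrices in $\Sigma$,
\begin{equation}\label{eq:tri}
v\mat ab0d=\chi_k(d)\,e(Dbd/N).
\end{equation}
By \eqref{eq:sq} we have $\chi_k(d)=v(dI)$ for $(d,N)=1$, so $\chi_k$ is a
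character of $(\Z/N\Z)^\times$ with values $\pm1$.

\subsection{Maass waveforms}

For $\ell\equiv k\pmod2$ let $\M_\ell=\M(\Gamma,v,\ell,R)$ be the space of
smooth functions $f$ on $\HH$, square integrable on $\Gamma\backslash\HH$,
such that
\[
f(\gamma z)=v(\gamma)j_\gamma(z)^\ell f(z)\quad(\gamma\in\Gamma),\qquad
\bigl(\Delta_\ell+\tfrac14+R^2\bigr)f=0,
\]
where $\Delta_\ell=y^2(\partial_x^2+\partial_y^2)-i\ell y\partial_x$. For real
$t\neq0$ the differential equation has the solution
\[
\varphi_{\ell,t}(z)=W_{\frac\ell2\sgn t,\,iR}(4\pi|t|y)\,e(tx),
\]
with $W$ the Whittaker function. We need two standard facts, cf.\
\cite[ch.~9]{Hejhal} or \cite{Maass}.

First, $\M_\ell$ is finite dimensional. As $v\mat1101\ne1$, its elements are
cusp forms. They are bounded, and have absolutely convergent expansions in the
$\varphi_{\ell,t}$, $t\in\Z+\frac k{12}$, which may be differentiated term by
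term. As in \cite{S}, the coefficients of $f\in\M_k$ are normalized by
\begin{equation}\label{eq:fourier}
f=\sum_{n\in\Z}c(n)\,\bigl|n+\tfrac k{12}\bigr|^{-1/2}\,\varphi_{k,\,n+k/12}.
\end{equation}

Second, the lowering operator $L_\ell=-iy\partial_x+y\partial_y-\frac\ell2$
maps $\M_\ell$ into $\M_{\ell-2}$, and
\begin{equation}\label{eq:lower}
L_\ell\,\varphi_{\ell,t}=\varphi_{\ell-2,t}\times
\begin{cases}\bigl(\frac{\ell-1}2\bigr)^2+R^2,&t>0,\\ -1,&t<0.\end{cases}
\end{equation}
These two cases are the following differentiation formulas for
$W_\kappa=W_{\kappa,iR}(u)$, cf.\ \cite[\S13.15]{DLMF}:
\[
uW_\kappa'+(\tfrac u2-\kappa)W_\kappa=\bigl((\kappa-\tfrac12)^2+R^2\bigr)W_{\kappa-1},
\qquad
uW_\kappa'-(\tfrac u2-\kappa)W_\kappa=-W_{\kappa+1}.
\]

\section{Main Result}

\begin{thm}[Str\"omberg {\cite[Thm.~3.1]{S}}]\label{thm:main}
The space $\M(\Gamma,v,k,R)$ has a basis of waveforms whose coefficients in
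\eqref{eq:fourier} have the following property. Let $m,n$ be positive integers
for which $m_1=12m/k$ and $n_1=12n/k$ are integers. If $(m_1+1,D)=1$, then
\begin{equation}\label{eq:pos}
c(m)c(n)=c(0)\sum_{0<d\mid(m_1+1,n_1+1)}\chi_k(d)\,
c\Bigl(\frac k{12}\Bigl(\frac{(m_1+1)(n_1+1)}{d^2}-1\Bigr)\Bigr).
\end{equation}
If $(m_1-1,D)=1$, then
\begin{equation}\label{eq:neg}
c(-m)c(-n)=\Lambda_{k,R}\,c(0)\sum_{0<d\mid(m_1-1,n_1-1)}\chi_k(d)\,
c\Bigl(\frac k{12}\Bigl(\frac{(m_1-1)(n_1-1)}{d^2}-1\Bigr)\Bigr).
\end{equation}
Here
\[
\Lambda_{k,R}=\begin{cases}
\prod_{j=1}^l\bigl(j(j-1)+\frac14+R^2\bigr)^2,&k=2l,\\[2pt]
-R^2\prod_{j=1}^l(j^2+R^2)^2,&k=2l+1.\end{cases}
\]
\end{thm}

\begin{rem}
The statement in \cite{S} assumes in addition that $c(0)\neq0$ and that
$(n_1\pm1,D)=1$, under the standing conventions that $k\le11$ and that the
eigenvalue $\frac14+R^2$ exceeds $\frac14$. These restrictions are not needed.
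\end{rem}

\section{Hecke Operators on Both Half-Planes}

Set
\[
\omega=\prod_{j=0}^{k-1}\Bigl(\frac{k-1}2-j+iR\Bigr).
\]
Pairing the factors $j$ and $k-1-j$, whose real parts are opposite, gives
\begin{equation}\label{eq:omega}
\omega^2=\Lambda_{k,R},\qquad\overline\omega=(-1)^k\omega .
\end{equation}
We assume $\omega\ne0$. This fails only when $R=0$ and $k$ is odd, a boundary
case which we settle in Remark~\ref{rem:zero}. Define a function $w$ on $X$ by
\[
w(x+iy)=e(x)\times\begin{cases}
W_{k/2,\,iR}(4\pi y),&y>0,\\
\omega\,W_{-k/2,\,iR}(4\pi|y|),&y<0.\end{cases}
\]
Given $f\in\M_k$, we relabel its coefficients by the integers $r=Nn+D$:
\[
\rho(r)=c(n)\quad\text{if }r>0,\qquad\rho(r)=c(n)/\omega\quad\text{if }r<0 .
\]
Then \eqref{eq:fourier} says that $f$ agrees on $\HH$ with
\begin{equation}\label{eq:F}
F(z)=\sum_{r\equiv D\ (N)}\rho(r)\,|r/N|^{-1/2}\,w(rz/N).
\end{equation}
Each term of this series is defined on all of $X$. The semigroup $\Sigma$ acts
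from the right on functions on $X$ by
\[
(F|A)(z)=\overline{v(A)}\,j_A(z)^{-k}F(Az).
\]

\begin{lem}\label{lem:ext}
The series \eqref{eq:F} converges absolutely on $X$ and may be differentiated
term by term. Its sum is bounded, and $F|\gamma=F$ on $X$ for all
$\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Only the lower half-plane is in question. Let
$L=L_{2-k}\cdots L_{k-2}L_k$, which maps $\M_k$ into $\M_{-k}$. For $z\in\HH$
the definition of $w$ and \eqref{eq:lower} give
\[
\begin{array}{llll}
t>0:&\ w(tz)=\varphi_{k,t}(z),&\ w(t\overline z)=\omega\varphi_{-k,t}(z),
 &\ L\varphi_{k,t}=|\omega|^2\varphi_{-k,t},\\[3pt]
t<0:&\ w(tz)=\omega\varphi_{k,t}(z),&\ w(t\overline z)=\varphi_{-k,t}(z),
 &\ L\varphi_{k,t}=(-1)^k\varphi_{-k,t}.
\end{array}
\]
By \eqref{eq:omega}, in both cases $L$ sends $w(tz)$ to
$\overline\omega\,w(t\overline z)$. So the series for $F(\overline z)$ is the
Fourier expansion of $Lf(z)/\overline\omega\in\M_{-k}$. This gives the analytic
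assertions, and also
\[
F(\gamma\overline z)=F(\overline{\gamma z})=v(\gamma)j_\gamma(z)^{-k}F(\overline z)
=v(\gamma)j_\gamma(\overline z)^{k}F(\overline z).\qedhere
\]
\end{proof}

Let $V$ be the space of all these extensions $F$. Restriction to $\HH$
identifies $V$ with $\M_k$.

\begin{defn}
For an integer $m\equiv1\pmod N$ of either sign, let $\Sigma_m$ be the set of
integer matrices of determinant $m$, let $\sigma_m=(\sgn m)^k$, and put
\[
T_mF=\sigma_m|m|^{-1/2}\sum_{A\in\Gamma\backslash\Sigma_m}F|A\qquad(F\in V).
\]
\end{defn}

\begin{prop}\label{prop:hecke}
The operator $T_m$ maps $V$ into itself, and the $r$-th coefficient of $T_mF$ is
\[
\sum_{0<a\mid(m,r)}\chi_k(a)\,\rho(mr/a^2).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:ext} the sum is well defined and bounded. It is fixed by
$\Gamma$, since right multiplication by $\Gamma$ permutes the cosets. Take the
representatives $A=\mat ab0d$ with $ad=m$, $a>0$ and $0\le b<|d|$. Then
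$j_A=\sgn m$, and $a\equiv d\pmod N$ by \eqref{eq:sq}. So \eqref{eq:tri} gives
\[
T_mF(z)=|m|^{-1/2}\sum_{ad=m,\ a>0}\chi_k(a)\sum_{b=0}^{|d|-1}
e\Bigl(-\frac{Dbd}N\Bigr)F\Bigl(\frac{az+b}d\Bigr).
\]
Insert \eqref{eq:F}, with summation index $s$. Since $w(z+u)=e(u)w(z)$ for real
$u$, the sum over $b$ becomes
\[
\sum_{b=0}^{|d|-1}e\Bigl(\frac bd\cdot\frac{s-Dd^2}N\Bigr).
\]
Here $(s-Dd^2)/N$ is an integer by \eqref{eq:sq}, and $(d,N)=1$. The sum is
therefore $|d|$ if $d\mid s$, and $0$ otherwise. As $s$ runs over the multiples
of $d$ congruent to $D$ modulo $N$, the number $r=as/d$ runs over the multiples
of $a$ congruent to $D$. We have $s=mr/a^2$ and $|d|\,|ms|^{-1/2}=|r|^{-1/2}$,
whence
\[
T_mF(z)=\sum_{r\equiv D\ (N)}\Bigl(\sum_{0<a\mid(m,r)}\chi_k(a)\rho(mr/a^2)\Bigr)
|r/N|^{-1/2}\,w(rz/N)\qquad(z\in X).
\]
On $\HH$ each term is annihilated by $\Delta_k+\frac14+R^2$, so the restriction
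of $T_mF$ to $\HH$ lies in $\M_k$. Because the formula holds on all of $X$, the
function $T_mF$ is the extension \eqref{eq:F} of that restriction.
\end{proof}

\subsection{The inner product}

Consider the bounded continuous functions on $X$ which are fixed by some
subgroup of finite index in $\Gamma$. This class is stable under each
$A\in\Sigma$, because $A^{-1}\Gamma A$ is commensurable with $\Gamma$. For two
such functions, both fixed by a subgroup $\Gamma'$ of finite index, the mean
value
\[
\langle F,G\rangle=\frac1{\mu(\Gamma'\backslash X)}\int_{\Gamma'\backslash X}F\,\overline G\,d\mu
\]
does not depend on $\Gamma'$ and defines an inner product. If we take
$\Gamma'\subset\Gamma\cap A\Gamma A^{-1}$, then $z\mapsto Az$ is a measure
preserving bijection from $(A^{-1}\Gamma'A)\backslash X$ to
$\Gamma'\backslash X$. Since $|v|=|j_A|=1$, it follows that
\begin{equation}\label{eq:unitary}
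\langle F|A,\,G|A\rangle=\langle F,G\rangle\qquad(A\in\Sigma).
\end{equation}

\begin{lem}\label{lem:normal}
The operators $T_m$ on $V$ are normal and commute with each other.
\end{lem}

\begin{proof}
Let $A\in\Sigma_m$ and let $A'=mA^{-1}$ be its adjugate. Then
$A'\in\Gamma A\Gamma$. Indeed, row and column operations reduce this to the
case of diagonal $A$, where $A'$ is the conjugate of $A$ by $\mat0{-1}10$.
Write $A'=\gamma A\delta$ with $\gamma,\delta\in\Gamma$. The matrix $AA'=mI$
acts as multiplication by $\sigma_m$, so for $F,G\in V$ two applications of
\eqref{eq:unitary} give
\[
\langle F|A,\,G\rangle=\sigma_m\langle F,\,G|\gamma A\delta\rangle
=\sigma_m\langle F,\,G|A\rangle .
\]
Consequently, any operator $U$ on $V$ given by a real linear combination of
matrices in $\Sigma_m$ satisfies $U^*=\sigma_mU$. This applies to $T_m$, which
is therefore normal. It also applies to $T_mT_n$, with $mn$ in place of $m$, so
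\[
T_mT_n=\sigma_{mn}(T_mT_n)^*=\sigma_{mn}T_n^*T_m^*=T_nT_m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:normal}, the finite dimensional space $V$ has a basis of
common eigenfunctions of the $T_m$. Let $F$ be one of them. For
$M\equiv1$ and $r\equiv D\pmod N$, Proposition~\ref{prop:hecke} gives
\begin{equation}\label{eq:eigen}
\lambda_M\,\rho(r)=\sum_{0<d\mid(M,r)}\chi_k(d)\,\rho(Mr/d^2),
\end{equation}
where $T_MF=\lambda_MF$. Suppose that $(M,D)=1$. The choice $r=D$ shows that
$\lambda_M\rho(D)=\rho(DM)$. Now take $r=DM'$ with $M'\equiv1\pmod N$, and
multiply by $\rho(D)=c(0)$. Since $(M,DM')=(M,M')$, we obtain
\begin{equation}\label{eq:master}
\rho(DM)\,\rho(DM')=c(0)\sum_{0<d\mid(M,M')}\chi_k(d)\,\rho(DMM'/d^2).
\end{equation}

It remains to return to the labels $c(n)$. If $m_1=Nm/D$ is an integer, then
$D\mid m$, so $m_1$ is a positive multiple of $N$. Thus $1\pm m_1\equiv1\pmod N$
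and $1-m_1<0$, and
\[
\rho\bigl(D(1+m_1)\bigr)=c(m),\qquad\rho\bigl(D(1-m_1)\bigr)=c(-m)/\omega .
\]
The same holds for $n$. Also $\rho(DK)=c\bigl(\frac k{12}(K-1)\bigr)$ for
positive $K\equiv1\pmod N$. Hence \eqref{eq:master} with $M=1+m_1$, $M'=1+n_1$
is \eqref{eq:pos}. With $M=1-m_1$, $M'=1-n_1$, after multiplication by
$\omega^2=\Lambda_{k,R}$, it is \eqref{eq:neg}.
\end{proof}

\begin{rem}\label{rem:zero}
Suppose that $R=0$ and $k$ is odd, so that $\omega=\Lambda_{k,R}=0$. For
$g\in\M_\ell$, integration by parts gives the classical identity
$\|L_\ell g\|^2=\bigl((\frac{\ell-1}2)^2+R^2\bigr)\|g\|^2$ for the $L^2$-norms
on $\Gamma\backslash\HH$, cf.\ \cite[\S2.1]{Bump}. So the factor $L_1$ of $L$
vanishes on $\M_1$, and $Lf=0$ for every $f\in\M_k$. By \eqref{eq:lower} this
forces $c(n)=0$ whenever $n+\frac k{12}<0$, and \eqref{eq:neg} reads $0=0$. Now
put $\rho(r)=0$ for $r<0$. Then \eqref{eq:F} vanishes on the lower half-plane
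and Lemma~\ref{lem:ext} is trivial. The rest of the section applies unchanged
to the $T_m$ with $m>0$, and proves \eqref{eq:pos}.
\end{rem}

\begin{rem}
Comparison of Fourier coefficients shows that, on restriction to $\HH$, our
$T_m$ is the operator $T^v_{m,k}$ of \cite{S} when $m>0$, and is
$\omega^{-1}\Theta^v_{|m|,k}$ when $m<0$.
\end{rem}

\section{Numerical Examples}

Formulas \eqref{eq:eigen} and \eqref{eq:master} contain relations beyond those
of Theorem~\ref{thm:main}. We test two of them against the coefficients
computed in \cite{S}. This serves only as a check on signs and normalizations.

\begin{example}
For $k=2$ we have $N=6$ and $D=1$. Taking $M=7$ and $M'=-5$ in
\eqref{eq:master} gives a relation of mixed sign,
\[
c(1)c(-1)=c(0)c(-6).
\]
For the waveform with $R=2.9564589\ldots$ in \cite[Table~1]{S}, both sides
round to $18.203611$.
\end{example}

\begin{example}
For $k=5$ we have $N=12$ and $D=5$. Taking $M=-11$ and $r=5,-7,-175$ in
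\eqref{eq:eigen} gives
\[
c(-5)c(-1)=\Lambda_{5,R}\,c(0)c(6),\qquad c(-5)c(-15)=\Lambda_{5,R}\,c(0)c(160).
\]
The sum of these two identities appears in \cite[\S5]{S}. For the waveform with
$R=3.6624068\ldots$ in \cite[Table~3]{S}, both sides of the first round to
$-2.936552\cdot10^{6}$.
\end{example}

\end{document}
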